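\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Passive Systems without Hyperbolic Realizations]{Passive Causal Systems without Symmetric Hyperbolic Realizations}
\author{Claude}
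\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a passive translation invariant linear system on $\R\times\R^d$ whose impulse response is supported in a cone. For $d=1$ it is realized by a symmetric hyperbolic system with the same cone. We show that for $d\geq2$ and every cone, a generic such system has no symmetric hyperbolic realization with any finite propagation speed, and we give an explicit example. For the light cone we also find a system no nonzero multiple of which is realized at the speed of light.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Realization theory for passive systems goes back to the work of M. S. Liv\v{s}ic on open systems (see \cite{Liv73}). Every contractive holomorphic function on a half-plane is the transfer function of a system that stores energy in a Hilbert space and never creates it. Y. Four\`es and I. Segal \cite{FS55} and V. S. Vladimirov \cite{Vla79} studied passive systems on space-time that are causal with respect to a cone, and described them by holomorphic functions on the tube over the dual cone. In one space dimension this tube is a product of two half-planes, and the theorem of J. Agler \cite{Ag90}, which rests on T. And\^o's dilation theorem \cite{An63}, provides a realization (see also \cite{BKV15}). For a simplicial cone in higher dimensions the counterexamples to von Neumann's inequality in \cite{Var74} and \cite{CD75} show that a realization with the same cone need not exist. The recent preprint \cite{Tri26} shows that this inequality fails even up to a constant.

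We address the problem for an arbitrary cone, and in particular for the light cone. Does every passive causal system arise, by eliminating internal variables, from a symmetric hyperbolic system in the sense of K. O. Friedrichs \cite{Fri54}? We allow infinitely many internal variables, unbounded lower order terms and passage to the limit. The answer is negative for every cone in two or more space dimensions, and it remains negative if the internal variables may propagate at any finite speed. For the light cone it also remains negative if one keeps the speed and attenuates the system by any constant. The simplicial results imply neither statement, since enlarging the cone enlarges the class of admissible realizations.

Without the requirement of locality a conservative extension always exists, see \cite{FiSc05}. Hyperbolic models in one space dimension are used to study causal dispersion relations in \cite{Gav26} and \cite{Ser26}, and a related realization problem on the polydisc is posed in \cite{KV04}. The closest earlier work is that of H. Pillai and J. C. Willems \cite{PW02}, who connect the passage from a global to a local energy inequality with sums of squares. They obtain a local inequality with hidden variables, without requiring a positive energy density that dominates the flux. Nonnegative polynomials that are not sums of squares were carried over to the torus by W. Rudin \cite{Rud63}, and the failure of degree bounds in two variables is due to C. Scheiderer \cite{Sch05}. These ideas underlie our first example. Our second example uses the geometry of small caps of a ball, as in the work of C. Fefferman \cite{Fef71} and of O. F. Brevig and K.-M. Perfekt \cite{BP23}.

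In Section \ref{sec:systems} we define realizability through a kernel inequality. We check that symmetric hyperbolic systems and Schur complements of dissipative linear pencils satisfy it.

In Section \ref{sec:current} we recover from the kernels an energy current for every locally square integrable input that is small enough in the past, and we prove that energy propagates inside the cone.

Section \ref{sec:necessary} derives two necessary conditions from the current. The loss of a filter with a single delay must be a sum of squares of functions with bounded derivatives. The amplitudes sent along distinct extreme rays must have absolute values with sum at most one.

The main results, Theorems \ref{thm:speed} and \ref{thm:light}, are stated in Section \ref{sec:main} together with their consequences for lossless rational systems and for Herglotz functions. We prove them in Section \ref{sec:construction}, and we end with two questions that our methods leave open.

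\section{Passive Systems and Hyperbolic Realizations}\label{sec:systems}

We write $p=(t,x)$ for points of $\R\times\R^d$ and $z=(\omega,k)$ for the dual complex variables. Coordinates are indexed by $\mu=0,\ldots,d$, and $e=(1,0)$. A \emph{velocity body} is a compact convex set $V\subset\R^d$ with $0$ in its interior. It determines a cone, a dual cone and a tube:
\[
\Gamma_V=\{(t,tv)\mid t\geq0,\ v\in V\},\qquad
\Gamma_V^*=\{y\mid y\cdot p\geq0\text{ for all }p\in\Gamma_V\},
\]
\[
T_V=\R^{1+d}+i\operatorname{int}\Gamma_V^*.
\]
Every closed convex cone that has interior points and contains no line has this form in suitable linear coordinates. We denote by $B_c$ the closed ball of radius $c$ about the origin of $\R^d$, so that $V=B_1$ gives the light cone.

Let $\cS(V)$ be the set of holomorphic functions on $T_V$ bounded by $1$. With locally uniform convergence it is a compact metrizable space. Its elements are the transfer functions of the translation invariant contractions of $L^2(\R^{1+d})$ with kernel supported in $\Gamma_V$. A \emph{filter} is a finite sum
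\begin{equation}\label{eq:filter}
f(z)=\sum_{j=1}^N c_je^{iz\cdot\xi_j}
\end{equation}
with distinct \emph{taps} $\xi_j\in\Gamma_V$. A filter belongs to $\cS(V)$ if and only if $|f|\leq1$ on $\R^{1+d}$. To see this at $a+iy\in T_V$, apply the maximum principle to the bounded function $\zeta\mapsto f(a+\zeta y)$ on the upper half-plane.

By a positive kernel we always mean a positive semidefinite one.

\begin{dfn}\label{dfn:realizable}
Let $\cC_V$ be the convex cone of kernels on $T_V$ of the form
\[
K_*(z,w)-i\sum_{\mu=0}^d(z_\mu-\overline{w}_\mu)K_\mu(z,w),
\]
where $K_*$ is positive and $\sum_\mu y_\mu K_\mu$ is positive for every $y\in\Gamma_V^*$. A function $f$ on $T_V$ is \emph{$V$-realizable} if $1-f(z)\overline{f(w)}$ belongs to $\cC_V$.
\end{dfn}

If $W\supset V$ is another velocity body, then $T_W\subset T_V$, and we call $f$ $W$-realizable if its restriction is. A $V$-realizable function is $W$-realizable.

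The definition covers the usual notions of realization. First let $\sigma_0,\ldots,\sigma_d$ be bounded selfadjoint operators on a Hilbert space $\cH$ such that
\begin{equation}\label{eq:sigma}
\sum_\mu y_\mu\sigma_\mu\geq0,\qquad y\in\Gamma_V^*.
\end{equation}
For $V=B_c$ and $\sigma_0=I$ this says that the characteristic speeds are at most $c$. Consider the system with input $u$, state $h$ and output $v$,
\begin{equation}\label{eq:system}
\sum_\mu\sigma_\mu\partial_\mu h=Ah+Bu,\qquad v=Ch+Du,
\end{equation}
whose possibly unbounded right hand side satisfies, on its domain,
\begin{equation}\label{eq:passive}
2\re\langle Ah+Bu,h\rangle\leq|u|^2-|Ch+Du|^2.
\end{equation}
Put $e_z(p)=e^{-iz\cdot p}$. The system has transfer function $f$ if for every $z\in T_V$ there is $h_z\in\cH$ such that $(e_z,h_ze_z,f(z)e_z)$ is a trajectory. Applying \eqref{eq:passive} at $p=0$ to finite sums of such trajectories shows that $f$ is $V$-realizable, with $K_\mu(z,w)=\langle\sigma_\mu h_z,h_w\rangle$.

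Next let $L(z)=\Lambda+\sum_\mu z_\mu\sigma_\mu$ be a pencil on $\C\oplus\cH$ that satisfies \eqref{eq:sigma} and $\im\Lambda\geq0$. A function $F$ is its \emph{Schur complement} if for every $z\in T_V$ there is a vector $X_z=(1,h_z)$ with $L(z)X_z=(F(z),0)$. In that case
\[
F(z)-\overline{F(w)}=\langle L(z)X_z,X_w\rangle-\langle X_z,L(w)X_w\rangle,
\]
and so $-i(F(z)-\overline{F(w)})\in\cC_V$. By the Schur product theorem $\cC_V$ is invariant under multiplication by positive kernels. The Cayley transform $f=(F-i)/(F+i)$ satisfies
\begin{equation}\label{eq:cayley}
1-f(z)\overline{f(w)}=\frac{-2i\,(F(z)-\overline{F(w)})}{(F(z)+i)\overline{(F(w)+i)}},
\end{equation}
and is therefore $V$-realizable.

\begin{lem}\label{lem:basic}
The set of $V$-realizable functions is convex and closed under pointwise limits. It is invariant under multiplication by constants of modulus at most $1$ and under the dilations $f(z)\mapsto f(rz)$, $r>0$. It contains $e^{iz\cdot\xi}$ for every $\xi\in\Gamma_V$.
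\end{lem}
\begin{proof}
If $f=\theta f_1+(1-\theta)f_2$, then $1-f(z)\overline{f(w)}$ exceeds the corresponding convex combination of the kernels of $f_1$ and $f_2$ by the positive kernel
\[
\theta(1-\theta)(f_1-f_2)(z)\overline{(f_1-f_2)(w)}.
\]
The two invariance properties are immediate. For $e^{iz\cdot\xi}$ take $K_*=0$ and
\begin{equation}\label{eq:delay}
K_\mu(z,w)=\xi_\mu\int_0^1e^{is(z-\overline w)\cdot\xi}\,ds.
\end{equation}

For any realizable function we have $K_*(z,z)+2\sum_\mu(\im z_\mu)K_\mu(z,z)\leq1$. Given $y\in\Gamma_V^*$, there is $C=C(y,z)>0$ with $2C\im z-y\in\Gamma_V^*$, so that $\sum_\mu y_\mu K_\mu(z,z)\leq C$. Since $\Gamma_V^*$ spans $\R^{1+d}$, the Cauchy--Schwarz inequality bounds all the kernels at $(z,w)$ independently of the function. Closedness now follows from Tychonoff's theorem.
\end{proof}

\section{The Energy Current}\label{sec:current}

Throughout this section $f$ is $V$-realizable, the kernels $K_\mu$ are fixed, and $\Gamma=\Gamma_V$. We write $\tau_\xi u=u(\cdot-\xi)$, and $X_t=\{x\mid(t,x)\in X\}$ for a section of a set $X\subset\R^{1+d}$. A \emph{past cone} is a set $P=q-\Gamma$.

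Let $\cE$ be the span of the functions $e_z$, $z\in T_V$. For $u=\sum a_ze_z\in\cE$ define the output, the current and the energy density by
\[
Su=\sum a_zf(z)e_z,\qquad
J_\mu[u]=\sum_{z,w}a_z\overline{a_w}\,K_\mu(z,w)\,e_z\overline{e_w},\qquad \rho[u]=J_0[u].
\]
Both $S$ and $J$ commute with translations. Definition \ref{dfn:realizable} gives, at every point,
\begin{equation}\label{eq:local}
J[u]\in\Gamma,\qquad \sum_\mu\partial_\mu J_\mu[u]\leq|u|^2-|Su|^2.
\end{equation}
In particular $u\mapsto\rho[u](p)^{1/2}$ is a seminorm. Moreover, $0\leq y\cdot J[u]\leq C_y\rho[u]$ for $y\in\Gamma^*$, so the sesquilinear form associated with $J$ satisfies
\begin{equation}\label{eq:polarized}
|J[u,u']|\leq C\rho[u]^{1/2}\rho[u']^{1/2}.
\end{equation}

We need inputs other than exponential sums. Let $\cL$ be the Fr\'echet space of functions that are square integrable on every past cone, with the seminorms $\|u\|_{L^2(P)}$. Every past cone and every compact set lies in $me-\Gamma$ for large $m$.

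\begin{lem}\label{lem:energy}
The space $\cE$ is dense in $\cL$. The operator $S$ extends continuously to $\cL$, and $J$ extends to a continuous Hermitian quadratic map from $\cL$ to $C(\R;L^1_{\mathrm{loc}}(\R^d))^{1+d}$. For $u\in\cL$ the following hold:
\begin{enumerate}[(i)]
\item If $P=q-\Gamma$ and $-\infty\leq a\leq b\leq q_0$, then
\begin{equation}\label{eq:energy}
\int_{P_b}\rho[u](b,x)\,dx+\int_{P\cap\{a<t<b\}}|Su|^2
\leq\int_{P_a}\rho[u](a,x)\,dx+\int_{P\cap\{a<t<b\}}|u|^2,
\end{equation}
where the first term on the right is omitted if $a=-\infty$.
\item For every $t$, the function $\rho[u](t,\cdot)$ vanishes almost everywhere outside the section at time $t$ of the closure of $\supp u+\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y=\im z\in\operatorname{int}\Gamma^*$, then $|e_z(p)|=e^{y\cdot p}$ decays exponentially on $P$, so $\cE\subset\cL$. If $g\in L^2(P)$ is orthogonal to $\cE$, then the integrable function $e^{y\cdot p}\,\overline{g}\,1_P$ has zero Fourier transform, and $g=0$. Hence $\cE$ is dense in each $L^2(P)$, and therefore in $\cL$.

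For $u\in\cE$ integrate \eqref{eq:local} over the convex body $P\cap\{a\leq t\leq b\}$. On its lateral boundary the outer normal lies in $\Gamma^*$, so the flux through that boundary is nonnegative. This proves \eqref{eq:energy} for finite $a$, and exponential decay allows $a\to-\infty$. Together with \eqref{eq:polarized} we obtain
\[
\|Su\|_{L^2(P)}\leq\|u\|_{L^2(P)},\qquad
\sup_{t\leq q_0}\int_{P_t}|J[u,u']|\,dx\leq C\|u\|_{L^2(P)}\|u'\|_{L^2(P)}.
\]
These estimates give the extensions, and (i) follows by continuity.

Suppose $(t,x)$ is outside the closure of $\supp u+\Gamma$. For small $\varepsilon>0$ the past cone $P=(t+\varepsilon,x)-\Gamma$ misses $\supp u$, and $P_t$ is a neighborhood of $x$. Now (ii) follows from (i) with $a=-\infty$.
\end{proof}

By continuity, the extensions commute with translations, and at each time the triangle inequality for $\rho^{1/2}$ holds almost everywhere. If $f$ is the filter \eqref{eq:filter}, then $S=\sum_jc_j\tau_{\xi_j}$ on $\cE$ and hence on $\cL$.

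\section{Two Necessary Conditions}\label{sec:necessary}

The first condition holds for every velocity body, however large. It expresses the fact that the energy missing from the output can be located within a bounded distance of the input.

\begin{prop}\label{prop:squares}
Let $f(\omega,k)=e^{i\ell\omega}g(k)$, $\ell>0$, be a filter that is $V$-realizable for some $V$. Then there is a smooth function $G$ from $\R^d$ to a Hilbert space, each derivative of which is bounded, such that
\[
1-|g(k)|^2=\|G(k)\|^2,\qquad k\in\R^d.
\]
\end{prop}
\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty(\R^d)$ with integral $1$. For $u\in\cL$ put
\[
Q(u)=\int\chi\,\rho[u](-1,x)\,dx+\int_{-1}^{\ell+1}\!\!\int\Big(\chi\,(|u|^2-|Su|^2)+\sum_{\mu=1}^d(\partial_\mu\chi)J_\mu[u]\Big)dx\,dt.
\]
By Lemma \ref{lem:energy} this is a continuous Hermitian form on $\cL$. For $u\in\cE$, multiplying \eqref{eq:local} by $\chi$ and integrating by parts gives
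\[
Q(u)\geq\int\chi\,\rho[u](\ell+1,x)\,dx\geq0.
\]
Thus $0\leq Q(u)\leq C\|u\|^2_{L^2(P)}$ on $\cL$ for some past cone $P$.

For $\varphi\in L^2_{\mathrm{loc}}(\R^d)$ let $u_\varphi(t,x)=1_{[0,1]}(t)\varphi(x)$. The set $P\cap\{0\leq t\leq1\}$ is bounded. Hence there are $R>0$ and a bounded operator $Z$ on $L^2(B_R)$ such that $Q(u_\varphi)=\|Z(\varphi|_{B_R})\|^2$.

Take $\varphi(x)=e^{-ik\cdot x}$ with $k$ real. The first term of $Q(u_\varphi)$ vanishes by Lemma \ref{lem:energy}(ii). A spatial translation multiplies $u_\varphi$ by a constant of modulus one. Therefore $J[u_\varphi]$ does not depend on $x$, and the terms with $\partial_\mu\chi$ integrate to zero. Finally, $Su_\varphi=g(k)1_{[\ell,\ell+1]}(t)\varphi(x)$, so $Q(u_\varphi)=1-|g(k)|^2$. The function $G(k)=Z(e^{-ik\cdot x}|_{B_R})$ is smooth, and $\|\partial^\alpha G\|\leq\|Z\|R^{|\alpha|}|B_R|^{1/2}$.
\end{proof}

The second condition depends on the cone $\Gamma=\Gamma_V$. For $\xi\in\Gamma$ and $\varepsilon>0$ consider the compact set
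\[
D(\xi,\varepsilon)=(-\varepsilon e+\Gamma)\cap(\xi+\varepsilon e-\Gamma).
\]
It contains every causal path from $D(0,\varepsilon)$ to $\xi+D(0,\varepsilon)$, and it has the symmetry
\begin{equation}\label{eq:symmetry}
D(\xi,\varepsilon)-\xi=-D(\xi,\varepsilon).
\end{equation}

\begin{prop}\label{prop:rays}
Let $f$ be $V$-realizable, let $0<\varepsilon\leq a$, and let $\xi_j=(t_j,x_j)\in\Gamma$ satisfy $t_j\geq2a$ for $j=1,\ldots,N$. Assume that the sections $E_j=D(\xi_j,\varepsilon)_a$ are pairwise disjoint. Then every $u\in L^2(\R^{1+d})$ supported in $D(0,\varepsilon)$ satisfies
\begin{equation}\label{eq:ellone}
\sum_{j=1}^N|\langle Su,\tau_{\xi_j}u\rangle|\leq\|u\|^2.
\end{equation}
If in addition $f$ is the filter \eqref{eq:filter} with these taps and the sets $\xi_j+D(0,\varepsilon)$ are pairwise disjoint, then $\sum_j|c_j|\leq1$.
\end{prop}
\begin{proof}
Put $m_j=\int_{E_j}\rho[u](a,x)\,dx$. Disjointness and \eqref{eq:energy}, applied to a large past cone, give $\sum_jm_j\leq\|u\|^2$.

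Let $P=\varepsilon e-\Gamma$ and $u_j=\tau_{-\xi_j}u$. The input $u_j$ vanishes for $t>a-t_j$, and $a-t_j\leq-a$. Apply \eqref{eq:energy} between these two times and translate by $\xi_j$. This gives
\[
\int_{P_{-a}}\rho[u_j](-a,x)\,dx\leq\int_{(\xi_j+P)_a}\rho[u](a,x)\,dx=m_j,
\]
where the equality comes from Lemma \ref{lem:energy}(ii). By the same lemma and \eqref{eq:symmetry}, the restriction of $\rho[u_j](-a,\cdot)$ to $P_{-a}$ vanishes outside $-E_j$. These sets are again pairwise disjoint.

Now let $U=\sum_j\alpha_ju_j$ with $|\alpha_j|=1$. At almost every point of $P_{-a}$ at most one of the densities $\rho[u_j]$ is nonzero, so the triangle inequality gives $\rho[U]\leq\sum_j\rho[u_j]$ there. Since $U$ vanishes for $t>-a$, inequality \eqref{eq:energy} yields
\[
\int_{P\cap\{t>-a\}}|SU|^2\leq\sum_jm_j\leq\|u\|^2.
\]
The support of $u$ lies in $P\cap\{t\geq-a\}$, and hence
\[
\Big|\sum_j\alpha_j\langle Su,\tau_{\xi_j}u\rangle\Big|=|\langle SU,u\rangle|\leq\|u\|^2.
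\]
A suitable choice of the $\alpha_j$ proves \eqref{eq:ellone}. Under the additional assumptions, $\langle Su,\tau_{\xi_j}u\rangle=c_j\|u\|^2$.
\end{proof}

\begin{cor}\label{cor:extreme}
A filter whose taps are nonzero and lie on distinct extreme rays of $\Gamma_V$ is $V$-realizable if and only if $\sum_j|c_j|\leq1$.
\end{cor}
\begin{proof}
Sufficiency follows from Lemma \ref{lem:basic}. For necessity take $a=\frac12\min_jt_j$. By extremality, $\Gamma\cap(\xi_j-\Gamma)$ is the segment from $0$ to $\xi_j$. As $\varepsilon\to0$, the compact sets $E_j$ therefore decrease to the distinct points $ax_j/t_j$, and Proposition \ref{prop:rays} applies for small $\varepsilon$.
\end{proof}

\begin{rem}
For $d=2$ put $\theta=k/\sqrt2$. The filter
\[
2^{-1/2}e^{i\omega}\big(e^{i\theta_1}\cos\theta_2+ie^{-i\theta_1}\sin\theta_2\big)
\]
belongs to $\cS(B_1)$. It has four lightlike taps and $\sum_j|c_j|=\sqrt2$, so it is not realizable at the speed of light.
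\end{rem}

\section{Realization of Causal Systems}\label{sec:main}

We can now state the main results. Part (i) of the first theorem is Agler's, and is included for comparison.

\begin{thm}\label{thm:speed}
Let $V\subset\R^d$ be a velocity body.
\begin{enumerate}[(i)]
\item If $d=1$, then every $f\in\cS(V)$ is $V$-realizable.
\item If $d\geq2$, then $\cS(V)$ contains a filter of the form $e^{i\ell\omega}g(k)$ that is not $W$-realizable for any velocity body $W\supset V$.
\item If $d\geq2$, then the functions that are $W$-realizable for some velocity body $W\supset V$ form a meagre subset of $\cS(V)$.
\end{enumerate}
\end{thm}

The second theorem measures how attenuation can be traded against speed. A \emph{unit delay filter} is a filter with taps in $\{1\}\times B_1$. For $c\geq1$ let $\lambda_d(c)$ be the largest $\lambda\geq0$ such that $\lambda f$ is $B_c$-realizable for every unit delay filter $f\in\cS(B_1)$. It exists by Lemma \ref{lem:basic}.

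\begin{thm}\label{thm:light}
Let $d\geq2$. For every $c>1$,
\begin{equation}\label{eq:lower}
\Big(\frac{c-1}{c+1}\Big)^{d/2}\leq\lambda_d(c)<1,
\end{equation}
and for $0<\delta\leq1/100$,
\begin{equation}\label{eq:upper}
\lambda_d(1+\delta)\leq C_d\,\delta^{(d-1)/4}\sqrt{\log(1/\delta)}.
\end{equation}
Moreover, there is $f\in\cS(B_1)$ such that $\lambda f$ is $B_1$-realizable only for $\lambda=0$.
\end{thm}

The proofs are given in the next section. We first show that the obstruction persists, at each fixed speed, for lossless systems given by a single differential equation with constant coefficients. Call a rational $f\in\cS(V)$ \emph{lossless} if $|f|=1$ almost everywhere on $\R^{1+d}$.

\begin{cor}\label{cor:lossless}
Let $d\geq2$ and let $V\subset W$ be velocity bodies. There is a lossless rational $f\in\cS(V)$ that is not $W$-realizable.
\end{cor}
\begin{proof}
Choose a simplex $V_0\subset V$ with $0$ in its interior, and let $b\in\cS(V_0)$ be given by Theorem \ref{thm:speed}(ii). A real linear map followed by Cayley transforms takes $T_{V_0}$ onto the polydisc. Every holomorphic function on the polydisc that is bounded by $1$ is a locally uniform limit of rational inner functions \cite[Thm.\ 5.5.1]{Rud69}. Thus $b$ is a limit on $T_V\subset T_{V_0}$ of lossless rational functions. By Lemma \ref{lem:basic} they cannot all be $W$-realizable.
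\end{proof}

\begin{cor}\label{cor:herglotz}
Let $d\geq2$ and let $V\subset W$ be velocity bodies. There is a real rational function $F$, holomorphic with positive imaginary part on $T_V$, that is not a pointwise limit on $T_W$ of Schur complements of pencils $\Lambda+\sum_\mu z_\mu\sigma_\mu$ with $\im\Lambda\geq0$ and $\sum_\mu y_\mu\sigma_\mu\geq0$ for $y\in\Gamma_W^*$.
\end{cor}
\begin{proof}
The function $f$ of Corollary \ref{cor:lossless} is not constant, so we may put $F=i(1+f)/(1-f)$. Now use \eqref{eq:cayley} and Lemma \ref{lem:basic}.
\end{proof}

This applies in particular to the forward tube in dimension at least three and to the Siegel upper half-space of degree at least two.

\section{Construction of the Examples (Proofs of Theorems \ref{thm:speed} and \ref{thm:light})}\label{sec:construction}

We begin with Motzkin's form
\[
M(a,b,c)=a^4b^2+a^2b^4+c^6-3a^2b^2c^2,
\]
which is nonnegative on $\R^3$ and is not a sum of squares of real polynomials \cite{Mot67}. Put
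\begin{equation}\label{eq:example}
g(k)=1-\tfrac13M\big(\sin k_1,\ \sin k_2,\ \sin(\sqrt2\,k_1)\big).
\end{equation}
Since $0\leq M\leq3$ on $[-1,1]^3$, we have $0\leq g\leq1$ on $\R^d$. The irrational frequency lets two variables play the part of three.

\begin{lem}\label{lem:motzkin}
There is no smooth Hilbert space valued function $G$ on $\R^d$ with bounded fourth derivatives such that $1-g^2=\|G\|^2$.
\end{lem}
\begin{proof}
Suppose that there is. By restriction we may assume that $d=2$. Choose integers $p_n$ and $q_n\neq0$ such that $\varepsilon_n=2\pi(\sqrt2\,q_n-p_n)\to0$. Then $\varepsilon_n\neq0$. At the point $k^{(n)}(\kappa)=(2\pi q_n,0)+\varepsilon_n\kappa$, the three sines in \eqref{eq:example} are
\[
\sin(\varepsilon_n\kappa_1),\qquad\sin(\varepsilon_n\kappa_2),\qquad\sin\big(\varepsilon_n(1+\sqrt2\,\kappa_1)\big).
\]
Consequently, locally uniformly in $\kappa\in\R^2$,
\[
\big\|\varepsilon_n^{-3}G(k^{(n)}(\kappa))\big\|^2\longrightarrow m(\kappa)=\tfrac23M(\kappa_1,\kappa_2,1+\sqrt2\,\kappa_1).
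\]
Let $G_n$ be the Taylor polynomial of degree three at the origin of the function $\kappa\mapsto\varepsilon_n^{-3}G(k^{(n)}(\kappa))$. The remainder is $O(|\varepsilon_n||\kappa|^4)$, so $\|G_n\|^2\to m$ locally uniformly as well.

Expand $G_n$ in a basis of the real polynomials of degree at most three that is orthonormal in $L^2(B_1)$. The Gram matrix of the coefficients is positive semidefinite, and its trace $\int_{B_1}\|G_n\|^2$ is bounded in $n$. A limit point of these matrices exhibits $m$ as a sum of squares of real polynomials of degree at most three. After homogenization, $M(\kappa_1,\kappa_2,\kappa_0+\sqrt2\,\kappa_1)$ is a sum of squares. The substitution is invertible, so $M$ is a sum of squares, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
(i) In suitable linear coordinates $\Gamma_V^*$ is the quadrant. Agler's theorem \cite{Ag90} states that a holomorphic function on the bidisc bounded by $1$ satisfies
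\[
1-f(\zeta)\overline{f(\eta)}=\sum_{\mu=0}^1(1-\zeta_\mu\overline{\eta}_\mu)H_\mu(\zeta,\eta)
\]
with positive kernels $H_0$ and $H_1$. Substitute $\zeta_\mu=(z_\mu-i)/(z_\mu+i)$, and likewise for $\eta_\mu$, and use \eqref{eq:cayley}.

(ii) Let $b(\omega,k)=e^{i\ell\omega}g(k)$ with $g$ as in \eqref{eq:example}. For large $\ell$ all the taps lie in $\Gamma_V$, and then $b\in\cS(V)$. By Proposition \ref{prop:squares} and Lemma \ref{lem:motzkin}, $b$ is not $W$-realizable for any $W\supset V$.

(iii) Every velocity body lies in a ball of integer radius. It is therefore enough to show, for a fixed $W\supset V$, that the $W$-realizable functions are nowhere dense in $\cS(V)$. They form a closed set, so we must show that its complement is dense.

The functions $f\in\cS(V)$ with $|f|<1$ are dense. For such an $f$ and $\eta>0$ put
\[
F_\eta=i\frac{1+f}{1-f}+\eta\omega,\qquad f_\eta=\frac{F_\eta-i}{F_\eta+i}.
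\]
Since $\im F_\eta\geq\eta\im\omega>0$ on $T_V$, we have $f_\eta\in\cS(V)$ and $f_\eta(z/\varepsilon)\to1$ as $\varepsilon\to0^+$. Also $f_\eta\to f$ as $\eta\to0$. Because $b(0)=1$, the functions $f_\eta(z)b(\varepsilon z)$ converge in $\cS(V)$ to $f_\eta$ as $\varepsilon\to0^+$. If they were $W$-realizable along a sequence $\varepsilon\to0^+$, then so would be their dilates $f_\eta(z/\varepsilon)b(z)$, and so would be the limit $b$ of these dilates. Hence they are not $W$-realizable for small $\varepsilon$, which proves density.
\end{proof}

For the lower bound in \eqref{eq:lower} we spread the input over a ball, apply the convolution as an internal operation, and collect the result. This is the de la Vall\'ee-Poussin factorization. Related ideas appear in \cite{ANW11} for causal unitaries and in \cite{Har25} for von Neumann's inequality.

\begin{lem}\label{lem:window}
If $c>1$ and $f\in\cS(B_1)$ is a unit delay filter, then $\lambda f$ is $B_c$-realizable for $\lambda=((c-1)/(c+1))^{d/2}$.
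\end{lem}
\begin{proof}
Write $f=e^{i\omega}\sum_jc_je^{ik\cdot x_j}$, and put $r=(c-1)/2$ and $s=r/c$. Then $r+1=c(1-s)$, so $\{s\}\times B_r$ and $\{1-s\}\times B_{r+1}$ lie in $\Gamma_{B_c}$. Define elements of $L^2(\R^d)$ by
\begin{align*}
\varphi_z(x)&=|B_r|^{-1/2}1_{B_r}(x)e^{i(s\omega+k\cdot x)},\\
\psi_z(x)&=\sum_jc_j\varphi_z(x_j-x),\\
\chi_z(x)&=e^{i((1-s)\omega+k\cdot x)}\psi_z(x).
\end{align*}
The last two are supported in $B_{r+1}$, and $|B_{r+1}|^{-1/2}\int\chi_z=\lambda f(z)$. The kernel $1-\lambda^2f(z)\overline{f(w)}$ is the sum of the four kernels
\begin{align*}
&1-\langle\varphi_z,\varphi_w\rangle, &&\langle\varphi_z,\varphi_w\rangle-\langle\psi_z,\psi_w\rangle,\\
&\langle\psi_z,\psi_w\rangle-\langle\chi_z,\chi_w\rangle, &&\langle\chi_z,\chi_w\rangle-\lambda^2f(z)\overline{f(w)}.
\end{align*}
The two on the right are positive, by Plancherel's theorem and by the Cauchy--Schwarz inequality respectively. The two on the left are integrals of positive kernels multiplied by $1-e^{i(z-\overline w)\cdot\xi}$ with $\xi\in\Gamma_{B_c}$. Integrating \eqref{eq:delay} against the same positive kernels shows that they belong to $\cC_{B_c}$.
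\end{proof}

We will use the Kahane--Salem--Zygmund inequality \cite[Ch.\ 6]{Kah85} in the following form. If $n\geq2$ and $\nu_1,\ldots,\nu_N\in\Z^d\cap[-n,n]^d$ are distinct, then there are signs $s_j=\pm1$ with
\begin{equation}\label{eq:ksz}
\sup_{\theta\in\R^d}\Big|\sum_{j=1}^Ns_je^{i\nu_j\cdot\theta}\Big|\leq A_d\sqrt{N\log n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:light}]
The first inequality in \eqref{eq:lower} is Lemma \ref{lem:window}. The second follows from Theorem \ref{thm:speed}(ii), after a dilation that makes the delay equal to $1$.

To prove \eqref{eq:upper}, choose $N\geq a_d\delta^{-(d-1)/2}$ points on the sphere of radius $1-\delta/2$ with mutual distances at least $10\sqrt\delta$, where $a_d>0$ depends only on $d$. Put $n=\lceil\sqrt d/\delta\rceil$ and move each point to a nearest point of $n^{-1}\Z^d$. Each moves by at most $\delta/2$, so the new points satisfy
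\[
1-\delta\leq|x_j|\leq1,\qquad|x_j-x_l|>8\sqrt\delta\quad(j\neq l).
\]
By \eqref{eq:ksz} with $\nu_j=nx_j$, there are signs for which the unit delay filter
\[
f(\omega,k)=\frac{e^{i\omega}}{A_d\sqrt{N\log n}}\sum_{j=1}^Ns_je^{ik\cdot x_j}
\]
belongs to $\cS(B_1)$.

We check the hypotheses of Proposition \ref{prop:rays} for $V=B_{1+\delta}$, $\xi_j=(1,x_j)$, $\varepsilon=\delta$ and $a=1/2$. If $x\in E_j$, then both $|x|$ and $|x-x_j|$ are at most $(1+\delta)(\frac12+\delta)\leq\frac12+2\delta$. By the parallelogram law,
\[
|x-x_j/2|^2\leq(\tfrac12+2\delta)^2-\tfrac14(1-\delta)^2<4\delta.
\]
The points $x_j/2$ are more than $4\sqrt\delta$ apart, so the sets $E_j$ are pairwise disjoint. The sets $\xi_j+D(0,\delta)$ are also pairwise disjoint, because $D(0,\delta)\subset\R\times B_{2\delta}$. If $\lambda f$ is $B_{1+\delta}$-realizable, the proposition therefore gives $|\lambda|N\leq A_d\sqrt{N\log n}$. This proves \eqref{eq:upper}.

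Finally, let $X$ be the closure of the unit delay filters in $H^\infty(T_{B_1})$, and let $Y\subset X$ consist of the $B_1$-realizable elements. By Lemma \ref{lem:basic}, $Y$ is closed, convex and balanced. If it had an interior point, it would contain a ball about $0$. Then $\lambda_d(c)\geq\lambda_d(1)>0$ for all $c>1$, contrary to \eqref{eq:upper}. By Baire's theorem some $f\in X$ of norm one lies outside $\bigcup_{m\geq1}mY$, and no nonzero multiple of this $f$ is $B_1$-realizable.
\end{proof}

\begin{rem}
Two questions remain. We have not determined the exact order of $\lambda_d(1+\delta)$, for which \eqref{eq:lower} and \eqref{eq:upper} give the exponents $d/2$ and $(d-1)/4$. We also do not know whether the two relaxations together suffice for all systems, that is, whether there are $c>1$ and $\lambda>0$ such that $\lambda f$ is $B_c$-realizable for every $f\in\cS(B_1)$. Lemma \ref{lem:window} proves this for filters with a single delay, and Theorems \ref{thm:speed} and \ref{thm:light} show that neither relaxation suffices alone.
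\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag90} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48}, Birkh\"auser, 1990, 47--66.

\bibitem{An63} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{ANW11} P. Arrighi, V. Nesme and R. Werner, \emph{Unitarity plus causality implies localizability}, J. Comput. System Sci. \textbf{77} (2011), 372--378.

\bibitem{BKV15} J. A. Ball and D. S. Kaliuzhnyi-Verbovetskyi, \emph{Schur--Agler and Herglotz--Agler classes of functions: positive-kernel decompositions and transfer-function realizations}, Adv. Math. \textbf{280} (2015), 121--187.

\bibitem{BP23} O. F. Brevig and K.-M. Perfekt, \emph{The Nehari problem for the Paley--Wiener space of a disc}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{CD75} M. J. Crabb and A. M. Davie, \emph{Von Neumann's inequality for Hilbert space operators}, Bull. London Math. Soc. \textbf{7} (1975), 49--50.

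\bibitem{Fef71} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. \textbf{94} (1971), 330--336.

\bibitem{FiSc05} A. Figotin and J. H. Schenker, \emph{Spectral theory of time dispersive and dissipative systems}, J. Stat. Phys. \textbf{118} (2005), 199--263.

\bibitem{FS55} Y. Four\`es and I. E. Segal, \emph{Causality and analyticity}, Trans. Amer. Math. Soc. \textbf{78} (1955), 385--405.

\bibitem{Fri54} K. O. Friedrichs, \emph{Symmetric hyperbolic linear differential equations}, Comm. Pure Appl. Math. \textbf{7} (1954), 345--392.

\bibitem{Gav26} L. Gavassino, \emph{The Lorentzian geometry of relaxation}, arXiv:2607.10148.

\bibitem{Har25} M. Hartz, \emph{On von Neumann's inequality on the polydisc}, Math. Ann. \textbf{391} (2025).

\bibitem{Kah85} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{KV04} D. S. Kalyuzhniy-Verbovetzky, \emph{Does any analytic contractive operator function on the polydisk have a dissipative scattering $n$D realization?}, in: Unsolved Problems in Mathematical Systems and Control Theory (V. D. Blondel and A. Megretski, eds.), Princeton University Press, 2004.

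\bibitem{Liv73} M. S. Liv\v{s}ic, \emph{Operators, Oscillations, Waves (Open Systems)}, Transl. Math. Monogr. \textbf{34}, Amer. Math. Soc., 1973.

\bibitem{Mot67} T. S. Motzkin, \emph{The arithmetic-geometric inequality}, in: Inequalities (O. Shisha, ed.), Academic Press, 1967, 205--224.

\bibitem{PW02} H. K. Pillai and J. C. Willems, \emph{Lossless and dissipative distributed systems}, SIAM J. Control Optim. \textbf{40} (2002), 1406--1430.

\bibitem{Rud63} W. Rudin, \emph{The extension problem for positive-definite functions}, Illinois J. Math. \textbf{7} (1963), 532--539.

\bibitem{Rud69} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{Sch05} C. Scheiderer, \emph{Non-existence of degree bounds for weighted sums of squares representations}, J. Complexity \textbf{21} (2005), 823--844.

\bibitem{Ser26} A. Serantes, \emph{Rigorous bounds on transport for hydrodynamic models}, arXiv:2612.02945.

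\bibitem{Var74} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. \textbf{16} (1974), 83--100.

\bibitem{Vla79} V. S. Vladimirov, \emph{Generalized Functions in Mathematical Physics}, Mir, 1979.

\bibitem{Tri26} \emph{Von Neumann inequality cannot hold up to a universal constant for commuting triples}, preprint, arXiv:2612.33651.

\end{thebibliography}
\end{document}
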